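\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Critical dissipation for Arnold diffusion]{True diffusing orbits and the critical dissipation in a rotator-pendulum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akingbade, Gidea and M-Seara showed that a rotator and a pendulum, with a special periodic coupling of size $\eps$ and friction of size $\bar\rho\eps/\log(1/\eps)$, have pseudo-orbits along which the action of the rotator crosses an attracting torus. We obtain true orbits, for an open and dense set of couplings and across any prescribed interval of actions, under an explicit condition on $\bar\rho$. For their couplings we also prove a converse, valid for all orbits and all times. Outside an exceptional window of actions, the critical friction has order $\eps/\log(1/\eps)$. We find its constant within a factor $\pi$, and exactly on an open set of parameters. Inside the window the critical friction has order $\eps$.
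\end{abstract}

\maketitle

\section{Introduction}

Arnold diffusion \cite{Arn} is the phenomenon by which an arbitrarily small perturbation of an integrable Hamiltonian system moves the actions by an amount of order one. Mechanical systems met in practice, such as low satellites or energy harvesters \cite{Gra}, also lose energy by friction. Chirikov \cite{Chi} suggested that the phenomenon remains relevant when the friction is weak. How much friction can it overcome?

Akingbade, Gidea and M-Seara \cite{AGS} studied a rotator with action $I$ and a pendulum, subject to a time-periodic coupling $\eps H_1$ and to friction with coefficient $\lambda$. The friction pulls $I$ towards a value $\omega_*$. Their Theorem 4.1 concerns two couplings with two harmonics each. It states that for
\[
\lambda=\bar\rho\,\frac{\eps}{\log(1/\eps)},\qquad \bar\rho \text{ small},
\]
there are pseudo-orbits from $I<I_1$ to $I>I_2$, for some interval with $I_1<\omega_*<I_2$. These consist of $O(1/\eps)$ orbit segments separated by gaps of size $O(\eps)$. True orbits and general couplings are left open there, and no upper bound on the admissible friction is given.

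We prove the following.
\begin{itemize}
\item For generic smooth couplings, true orbits cross any given interval $[I_1,I_2]$ when $\bar\rho$ is below an explicit constant. The coupling may have infinitely many harmonics and may displace the normally hyperbolic invariant manifold (NHIM). No arithmetic condition is placed on $\omega_*$.
\item For the couplings of \cite{AGS}, the logarithm cannot be removed. If $I_2$ lies outside a window $(I_c,2]$, where $I_c\approx1.38$, and $\bar\rho$ exceeds an explicit constant, then no orbit in the whole phase space crosses. The two constants differ by a factor of at most $\pi$. When the rotator has to be driven slightly past the forcing frequency, we find the exact threshold.
\item The window is a real exception: intervals inside it are crossed for $\lambda$ up to the optimal order $\eps$.
\end{itemize}
Precise statements are in Section \ref{sec:main}.

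\section{Conservative and dissipative diffusion}

For $\lambda=0$, diffusion in rotator-pendulum systems is well understood. The geometric method combines the inner dynamics on the NHIM with the scattering map, which describes homoclinic excursions \cite{DLS06,DLS08}. For two harmonics this map was computed in \cite{DS}. The speed $\eps/\log(1/\eps)$ was obtained by Berti, Biasco and Bolle \cite{BBB}, who also proved it optimal, and across resonances by Treschev \cite{Tre}.

For $\lambda>0$, Melnikov formulas are available from \cite{GLM}, and the scattering map is still symplectic \cite{GLS25}. Criteria for changes of the action of order $\eps$ under general perturbations appear in \cite{GM}. The shadowing lemma of \cite{GLS20} needs no symplectic structure, but its waiting times depend on the preceding itinerary. That of \cite{GT} uses recurrence. With friction, waiting costs action and recurrence fails. We use the nested-curve argument that goes back to \cite{Arn}, in Fenichel coordinates as in \cite{GT}, and show that a waiting time $\log(1/\eps)+O(1)$ always suffices.

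Friction also changes the role of resonances. Without it, a thin zone where the drift is slower is only a delay. With it, that zone can stop the drift altogether. This is why our constants depend on the rational numbers between $\omega_*$ and $I_2$.

Our converse treats separately the regions near to and far from the separatrix, as does the stability theorem of \cite{BBB}. In the first region it uses the separatrix map \cite{Chi}. The exceptional window comes from a different and classical mechanism: an orbit locked in a resonance is carried along it by the friction. See Tennyson's resonance streaming \cite{Ten}, and \cite{AKN} for capture into resonance.

\section{Model}

Let $h(p,q)=p^2/2+\cos q-1$. Let $H_1(p,q,I,\theta,t)$ be $C^\infty$ and $2\pi$-periodic in $q,\theta,t$. We study
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot p&=\sin q-\eps\partial_qH_1-\lambda p, & \dot q&=p+\eps\partial_pH_1,\\
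\dot I&=-\eps\partial_\theta H_1-\lambda(I-\omega_*), & \dot\theta&=I+\eps\partial_IH_1 .
\end{aligned}
\end{equation}
The \emph{two-harmonic couplings} of \cite{AGS} are
\begin{equation}\label{eq:two}
H_1=f(q)g(\theta,t),\qquad g=a_{00}+a_{10}\cos\theta+a_{01}\cos t,
\end{equation}
where $a_{10}a_{01}\ne0$ and $f(q)=\cos q-1$ or $f(q)=\cos q$.

Write $z=(I,\theta,s)$, where $s$ is time modulo $2\pi$, and put
\[
R^tz=(I,\theta+It,s+t),\qquad D=I\partial_\theta+\partial_s .
\]
The upper separatrix is $P(t)=(2/\cosh t,\,4\arctan e^t)$. The Melnikov potential is
\[
\LL(z)=-\int_{\mathbb R}\bigl[H_1(P(t),R^tz)-H_1(0,0,R^tz)\bigr]dt .
\]
A point of $\CC=\{D\LL=0,\ D^2\LL\ne0\}$ gives a transverse homoclinic excursion, which changes $I$ by about $\eps\LL_\theta$. Define the \emph{best gain} and the \emph{mean gain} by
\[
\gamma(z)=\sup\bigl(\{0\}\cup\{\LL_\theta(R^tz):R^tz\in\CC\}\bigr),\qquad
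\Gamma(I)=\langle\gamma(I,\cdot,\cdot)\rangle .
\]
Here and below $\langle\cdot\rangle$ is the mean over the angles. The function $\gamma$ is lower semicontinuous by the implicit function theorem. So is $\Gamma$, by Fatou's lemma.

For \eqref{eq:two}, the formula $\int 2\cosh^{-2}t\,\cos\omega t\,dt=2\pi\omega/\sinh(\pi\omega/2)$ gives
\[
\LL=4a_{00}+A(I)\cos\theta+B\cos s,\quad
A(I)=\frac{2\pi Ia_{10}}{\sinh(\pi I/2)},\quad B=\frac{2\pi a_{01}}{\sinh(\pi/2)} .
\]
We will use the decreasing function
\[
G(I)=\min\{|A(I)|,\,|B|/I\},\qquad I>0 .
\]

Finally, let $T(h)$ be the period of $\cos q$ along the free pendulum motion of energy $h\ne0$. By Lemma \ref{lem:pend}, the equation $4\pi^2T'=T^3$ has a unique root $h_c\in(-2,0)$, and
\[
I_c:=2\pi/T(h_c)\in(1,2).
\]

\section{Main results}\label{sec:main}

Put $\ell=\log(1/\eps)$. Given $I_1<I_2$, a \emph{crossing orbit} is a solution of \eqref{eq:sys} on a compact time interval that starts in $I<I_1$ and ends in $I>I_2$.

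\begin{thm}[General couplings]\label{thm:gen}
Let $I_1<I_2$ and $\omega_*$ be real numbers.
\begin{enumerate}
\item[(a)] Suppose that $\bar\rho>0$ satisfies
\begin{equation}\label{eq:hyp}
\Gamma(I)>\max\{0,\ \bar\rho\,(I-\omega_*)\}\qquad\text{for all } I\in[I_1,I_2].
\end{equation}
Then for all small $\eps>0$ and all $0\le\lambda\le\bar\rho\eps/\ell$ there is a crossing orbit. It has duration $O(\ell/\eps)$, and $h=O(\eps)$ along it.
\item[(b)] The couplings that satisfy \eqref{eq:hyp} for some $\bar\rho>0$ form an open and dense subset of $C^\infty$. For every $H_1$, this set contains $H_1+(1-\cos q)\Pi(\theta,t)$ for almost every trigonometric polynomial $\Pi$ of degree at most two in each variable.
\item[(c)] If $I_2>\omega_*$, then for every $H_1$ there is $C$ such that, for small $\eps$ and $\lambda\ge C\eps/\ell$, no crossing orbit stays in $|h|\le\sqrt\eps$.
\end{enumerate}
\end{thm}

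Call $\bar\rho>0$ \emph{subcritical} if, for all small $\eps$, crossing orbits exist for every $0\le\lambda\le\bar\rho\eps/\ell$. Call it \emph{supercritical} if, for all small $\eps$, there is no crossing orbit for any $\lambda\ge\bar\rho\eps/\ell$. Define the increasing sequence
\[
c_1=\frac1\pi,\qquad c_j=\frac j\pi\sin\frac\pi j\quad(j\ge2).
\]

\begin{thm}[Two-harmonic couplings]\label{thm:two}
Let $H_1$ be given by \eqref{eq:two} and let $0<I_1<\omega_*<I_2$. Put
\[
\rho_*=\frac{G(I_2)}{I_2-\omega_*},
\]
and let $j$ be the least value of $\min\{m,n\}$ over fractions $m/n\in(\omega_*,I_2]$ with $m,n\ge1$.
\begin{enumerate}
\item[(a)] Every $\bar\rho<c_j\rho_*$ is subcritical.
\item[(b)] If $I_2\notin(I_c,2]$, every $\bar\rho>\rho_*$ is supercritical. If $I_2\in(I_c,2]$, the same holds among orbits that stay in $h\ge h_c$.
\item[(c)] Let $\omega_*<1<I_2$ and
\[
\rho_1=\frac{4\min\{|a_{10}|,|a_{01}|\}}{(1-\omega_*)\sinh(\pi/2)} .
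\]
Every $\bar\rho>\rho_1$ is supercritical. If $I_2<3/2$ and $\rho_1\le c_3\rho_*$, which holds for all $I_2$ close enough to $1$, then every $\bar\rho<\rho_1$ is subcritical.
\item[(d)] If $[I_1,I_2]\subset(I_c,2)$, there are $0<\rho_0<\rho_0'$ such that, for small $\eps$, crossing orbits exist for every $0\le\lambda\le\rho_0\eps$ and for no $\lambda\ge\rho_0'\eps$.
\end{enumerate}
\end{thm}

\begin{rem}
As $I_2\downarrow\omega_*$ we have $\rho_*\to\infty$, so the level $\omega_*$ is crossed for every $\bar\rho$, however large. If $\omega_*$ is irrational, as in \cite{AGS}, then also $c_j\to1$, so (a) and (b) match asymptotically. On the other hand, $\rho_1/\rho_*\to2/\pi$ as $I_2\downarrow1$. Thus (c) shows that $\rho_*$ is not always the threshold.
\end{rem}

\begin{rem}
Three questions remain open here. We do not find the exact constant when the obstruction is a resonance other than $I=1$. We do not find the order of the critical friction when $[\omega_*,I_2]\subset[I_c,2]$ but (d) does not apply. For general couplings, our converse covers only orbits near the separatrices.
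\end{rem}

\section{Preliminaries}

\subsection{Conventions}
We put $\nu=\eps/\ell$ and always take $\eps$ small. Constants do not depend on $\eps$ or $\lambda$. Auxiliary letters are local to the subsection or proof that defines them, unless recalled later.

We may assume $\lambda=O(\eps)$. Indeed, $\partial_\theta H_1$ is bounded on the regions that occur in the non-existence statements. So for $\lambda/\eps$ large, $\dot I<0$ near any fixed level above $\omega_*$.

All non-existence proofs use the following observation.

\begin{lem}\label{lem:bar}
Let $W$ be a Lipschitz function on a compact time interval, initially $\le0$, with $\dot W\le C\eps$ where $0\le W\le1$. Let $C\eps\tau<1$. Suppose that $W(t+\tau)<0$ whenever $W(t)=0$ and $t+\tau$ is in the interval. Then $W\le C\eps\tau$ throughout.
\end{lem}

\begin{proof}
Each maximal interval on which $W>0$ begins at a zero of $W$, so its length is at most $\tau$.
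\end{proof}

\subsection{The NHIM and its normal form}
For the existence proof, we cut off the perturbation outside a large interval of actions and treat $(\eps,\lambda)$ as additional variables. The unperturbed NHIM $\{p=q=0\}$ has normal exponents $\pm1$ and zero tangential exponents. By \cite{Fen,HPS} it persists, together with its stable and unstable manifolds and their fibrations. These objects have any prescribed finite smoothness, jointly in all variables and parameters.

The perturbed NHIM is a graph over $z$. Its inner flow $\Phi^t$ is generated by a field $Z=(0,I,1)+O_{C^1}(\eps)$, whose first component is
\begin{equation}\label{eq:inner}
-\eps V_\theta(z)-\lambda(I-\omega_*)+O(\eps^2),\qquad V(z)=H_1(0,0,z).
\end{equation}

Straighten the stable and unstable manifolds to $x=0$ and $y=0$. Then replace $z$ by $\pi^s(0,y,z)+\pi^u(x,0,z)-z$, where $\pi^s,\pi^u$ are the projections along the fibers. On a small fixed box $|x|,|y|\le d$ the equations become
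\begin{equation}\label{eq:nf}
\dot x=(1+\alpha_1)x,\qquad \dot y=-(1+\alpha_2)y,\qquad \dot z=Z(z)+xy\,\alpha_3 .
\end{equation}
The variable $s$ is unchanged. For $\eps=\lambda=0$, so is $z$, and $(x,y)$ depends only on $(p,q)$. Hence $\alpha_3=O_{C^1}(\eps)$ and $h=O(|xy|+\eps)$. Also $\alpha_1,\alpha_2$ are bounded in $C^1$, with
\[
\alpha_i=O(|x|+|y|+\eps),\qquad |\alpha_i|\le\tfrac12,\qquad \partial_z\alpha_i=O(\eps)\qquad(i=1,2).
\]
We orient $x$ so that $P(t)$ leaves the box along $x>0$.

\subsection{The pendulum}
The following facts are classical. We have $T'>0$ on $[-2,0)$, $T(-2)=\pi$, and $T'<0$ on $(0,\infty)$. As $h\to0$, $T=\log(32/|h|)+o(1)$ and $hT'\to-1$. As $h\to\infty$, $T\to0$ and $T'/T=O(1/h)$. For $h<0$ the libration frequency is $\Omega=\pi/T$. The pendulum vector field has Lipschitz constant $1$.

\begin{lem}\label{lem:pend}
The function $Q=4\pi^2T'/T^3$ increases strictly from $1/2$ to $\infty$ on $[-2,0)$, and $1<I_c<2$. The pendulum flow $\phi^t$ satisfies
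\[
\|d\phi^t\|\le C(1+t)(1+|h|^{-1}),\qquad t\ge0 .
\]
\end{lem}

\begin{proof}
Let $m=1+h/2$ and $b(\vartheta)=(1-m\sin^2\vartheta)^{-1/2}$. Then $\Omega=1/\langle b\rangle$ and
\[
Q=-\frac{d\Omega^2}{dm}=\frac{\langle b^3\rangle-\langle b\rangle}{m\langle b\rangle^3}.
\]
Now $\Omega^2$ is the power mean of order $-1/2$ of $1-m\sin^2\vartheta$, so it is concave in $m$. Thus $Q$ is nondecreasing. It is analytic, with limits $1/2$ and $\infty$, so it increases strictly.

The standard identities $\langle b^2\rangle=(1-m)^{-1/2}$ and $\langle b^3\rangle=\langle b^{-1}\rangle/(1-m)$ give $\langle b^3\rangle\ge\frac2\pi\langle b\rangle^4$. Hence $Q\ge 2/(\pi\Omega)-\Omega^2$, which exceeds $1$ for $\Omega\le1/2$. Therefore $I_c=2\Omega(h_c)>1$.

For the last claim, differentiate the identity $\phi^{t+nT(h)}=\pm\phi^t$, $0\le t<T$, with respect to the initial point. The term $d\phi^t$ has norm at most $e^T\le C(1+|h|^{-1})$. The other term has norm at most $Cn|T'|(1+|h|)\le CnT(1+|h|^{-1})$.
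\end{proof}

\section{Homoclinic excursions and true orbits}

In this section $\lambda=O(\nu)$. We measure vectors in the $(I,\theta)$-plane by
\[
|\zeta|_*=|\zeta_I|+|\zeta_\theta|/\ell .
\]
On such vectors, the derivative of $Z$ has norm at most $2/\ell$.

Consider $C^1$ curves $x\mapsto(x,y(x),z(x))$ in the box on which $s$ is constant. Their \emph{base point} is $z(0)$. Such a curve is
\begin{itemize}
\item a \emph{$K$-seed} if $0\le x\le\eps/K$, $|y'|\le K/\eps$ and $|z'|_*\le K$;
\item a \emph{$\kappa$-leaf} if $0\le x\le d$ and $|y|,|y'|,|z'|_*\le\kappa\eps$.
\end{itemize}

\subsection{Passage near the NHIM}

\begin{lem}\label{lem:incl}
Given $K\ge1$ and $\kappa>0$, there is $C_0$ with the following property. For every $t_*\ge\ell+C_0$, an initial piece of any $K$-seed with base point $z_0$ stays in the box for time $t_*$ and is mapped onto a $\kappa$-leaf with base point $\Phi^{t_*}z_0$. Meanwhile $|xy|+|z-\Phi^tz_0|_*=O(\eps)$ on this piece.
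\end{lem}

\begin{proof}
Consider an orbit that stays in the box on $[0,t_*]$. Since $|\alpha_i|\le1/2$, we have $\int(|x|+|y|)\,dt\le C$. Inserting this in \eqref{eq:nf} gives
\begin{equation}\label{eq:xy}
|x(t)|\le Ce^{-(1-1/\ell)(t_*-t)},\qquad |y(t)|\le Ce^{-(1-1/\ell)t}.
\end{equation}
Let $a=1-3/\ell$, so that $e^{-at_*}\le e^{3-C_0/2}\eps$.

Transport the tangent vector $(\xi,\eta,\zeta)$ of the seed, with $\xi(0)=1$. Put $M=|\eta|/\xi$ and $N=|\zeta|_*/\xi$. With $b=C(|x|+|y|+|x|(M+N))$, the variational equations give
\[
\dot M\le(-2a+b)M+C|y|(1+N),\qquad
\dot N\le(-a+b)N+C\eps(|y|+|x|M).
\]
As long as $\int_0^t|x|(M+N)\le1$, the integral of $b$ is bounded and $\xi$ stays positive. The function $S=\eps M+N$ satisfies $\dot S\le(-a+Cb)S+C\eps|y|$ and $S(0)\le2K$. Gronwall's inequality, applied first to $S$ and then to $M$, yields
\[
N\le CKe^{-at},\qquad M\le CK(\eps^{-1}e^{-2at}+e^{-at}).
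\]
Hence
\[
\int_0^t|x|(M+N)\le CKe^{-at_*}(\eps^{-1}+t_*)<\tfrac12
\]
if $C_0$ is large. So the estimates hold on all of $[0,t_*]$. At time $t_*$ they give $|y|,M,N\le CKe^{-at_*}\le\kappa\eps$.

By \eqref{eq:xy}, the endpoint $x=\eps/K$ of the seed leaves the box before time $t_*$. Points of the seed can leave only through $x=d$, so an initial piece is stretched over $[0,d]$. On $x=0$ we have $\dot z=Z(z)$, which identifies the base point. The last assertion follows from \eqref{eq:xy} and the bound on $N$.
\end{proof}

\subsection{One excursion}
Fix $t_0$ such that $P(\sigma\pm t_0)$ lies in the interior of the box for $|\sigma|\le1$. Take the point of the unstable fiber of $\Phi^{-t_0}z$ with the same $x$-coordinate as $P(\sigma-t_0)$. Its image after time $2t_0$ has coordinates
\begin{equation}\label{eq:mel}
\begin{aligned}
x^+&=\eps\,m(\sigma)\,D\LL(R^{-\sigma}z)+O(\nu),\\
y^+&=y(P(\sigma+t_0))+O(\eps),\\
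z^+&=\Phi^{t_0}z+\bigl(\eps\LL_\theta(R^{-\sigma}z)+O(\nu),\ O(\eps),\ 0\bigr).
\end{aligned}
\end{equation}
Here $m$ is smooth and nowhere zero, and the errors are $C^1$ in $\sigma$. These are Taylor expansions in $(\eps,\lambda)$. The displayed coefficients of $\eps$ are the Melnikov integrals for the splitting, which is $-D\LL$ when measured by $h$, and for the change of action, which is $\LL_\theta$. See \cite{GLM}, or \cite[Theorems 6.1 and 7.2]{AGS}.

\begin{lem}\label{lem:exc}
Let $\CC_0\subset\CC$ be compact. There is $K$ such that the following holds for every small $\kappa$ and all small $\eps$. If $\dist(z,\CC_0)\le\eps^{1/4}$, the time-$2t_0$ image of a $\kappa$-leaf with base point $\Phi^{-t_0}z$ contains a $K$-seed, whose base point $z_1$ satisfies
\[
|z_1-\Phi^{t_0}z-(\eps\LL_\theta(z),0,0)|_*\le K\kappa\eps .
\]
\end{lem}

\begin{proof}
In $C^1$, the leaf differs from the unstable fiber by $O(\kappa\eps)$ in $y,I$ and by $O(\kappa\eps\ell)$ in $\theta$. The time-$2t_0$ map is $O_{C^2}(\eps)$-close to the product of the pendulum map and $R^{2t_0}$. So the image of the leaf satisfies \eqref{eq:mel} with additional $C^1$ errors $O(\kappa\eps)$, measured in $|\cdot|_*$ for $z^+$.

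On $\CC_0$ we have $D\LL=0$ and $|D^2\LL|\ge c$. Hence $x^+$ has a zero $\sigma=O(\kappa)$, and $|dx^+/d\sigma|\ge c'\eps$ on a fixed neighborhood of it. Also $dy^+/d\sigma=O(1)$ and $|dz^+/d\sigma|_*=O(\eps)$. The side on which $x^+\ge0$ contains the required seed.
\end{proof}

\subsection{Chains}
A \emph{chain} is a path $z(t)$, $t\ge0$, that follows $\Phi^t$ except at finitely many jumps.

\begin{prop}\label{prop:chain}
Let $\CC_0\subset\CC$ be compact and $0<\kappa<1$. There are $C_1$ and, for small $\eps$, a family of \emph{admissible} chains with the following properties.
\begin{enumerate}
\item[(i)] Every orbit of $\Phi^t$ is admissible.
\item[(ii)] Let $z(\cdot)$ be admissible. Let $t$ exceed $0$ and all its jump times by at least $\ell+C_1$, and let $\dist(z(t),\CC_0)\le\eps^{1/4}$. Then some admissible chain agrees with $z(\cdot)$ before $t$ and has its last jump at $t$, with
\[
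|\Delta I-\eps\LL_\theta(z(t))|\le\kappa\eps,\qquad|\Delta\theta|\le\eps\ell .
\]
\item[(iii)] For each admissible chain there is a solution with $h=O(\eps)$ whose action stays within $O(\eps)$ of that of the chain.
\end{enumerate}
\end{prop}

\begin{proof}
Use Lemmas \ref{lem:incl} and \ref{lem:exc} with a small multiple of $\kappa$, and put $C_1=C_0+2t_0$. We attach a seed to each admissible chain. To an orbit of $\Phi^t$ we attach a piece of the unstable fiber of $z(0)$.

In the situation of (ii), Lemma \ref{lem:incl} turns a piece of the current seed into a leaf at time $t-t_0$. Lemma \ref{lem:exc} turns a piece of this leaf into a new seed at time $t+t_0$, with base point $z_1$. We let the chain jump to $\Phi^{-t_0}z_1$ at time $t$. This gives (ii).

Each seed is the image of a piece of the preceding one. The solution through the point $x=0$ of the last seed satisfies (iii), by the last assertion of Lemma \ref{lem:incl} and because each excursion takes bounded time.
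\end{proof}

\section{Computation of the mean gain}

\subsection{Generic couplings}

\begin{proof}[Proof of Theorem \ref{thm:gen}(b)]
By lower semicontinuity, \eqref{eq:hyp} holds for some $\bar\rho$ exactly when each level $I\in[I_1,I_2]$ contains a point of $\CC$ with $\LL_\theta>0$. This condition is open, by the implicit function theorem and compactness.

It holds at a level where $\LL(I,\cdot,\cdot)$ has a nondegenerate maximum. Indeed, near the maximum $D^2\LL<0$, and the angular gradient $\nabla\LL$ takes the value $c(1,-I)$ for every small $c>0$.

At a degenerate maximum there is a unit vector $e$ with
\[
\nabla\LL=0,\qquad \nabla^2\LL\,e=0,\qquad\nabla^3\LL(e,e,e)=0 .
\]
These are five equations in the four variables $(I,\theta,s,e)$. Adding $(1-\cos q)\Pi$ to $H_1$ adds to $\LL$ each harmonic of $\Pi$, multiplied by a nonzero factor. So $\Pi$ controls the whole angular $3$-jet of $\LL$ at every point. By parametric transversality, the five equations have no solution for almost every $\Pi$.
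\end{proof}

\subsection{Two-harmonic couplings}
Put $\varrho(\psi)=|A(1)e^{i\psi}+B|$. This function has one maximum and one minimum, so
\begin{equation}\label{eq:2pi}
\langle|\varrho'|\rangle=\frac{\max\varrho-\min\varrho}{\pi}=\frac2\pi G(1).
\end{equation}

\begin{lem}\label{lem:gain}
For \eqref{eq:two}, $\Gamma(I)=G(I)$ at irrational $I>0$. At a positive reduced fraction, $\Gamma(m/n)\ge c_{\min\{m,n\}}G(m/n)$. Moreover, $\Gamma(1)=\frac2\pi G(1)$.
\end{lem}

\begin{proof}
Put $a=I|A(I)|$ and $b=|B|$. After translating the angles,
\[
I\LL_\theta=a\cos\theta,\qquad D\LL=a\cos\theta-b\cos s .
\]
Hence $\gamma\le G$. Suppose $a\le b$, and fix $0<\vartheta<\pi/2$. On the arc
\[
s=S(\theta):=\arccos\bigl(\tfrac ab\cos\theta\bigr),\qquad|\theta|\le\vartheta,
\]
we have $D\LL=0$ and $\LL_\theta\ge G\cos\vartheta$. Label the orbits of $R^t$ by $\psi=\theta-Is$. Since $S$ is even, the labels along the arc cover an interval of length $2\vartheta$. By Sard's theorem, almost every such label belongs to an orbit that meets the arc transversally with $\theta\ne0$, hence at a point of $\CC$.

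If $I$ is irrational, a transverse subarc meets every orbit. Letting $\vartheta\to0$ gives $\gamma=G$. If $I=m/n$, the labels are defined modulo $2\pi/n$. Then $\gamma\ge G\cos\vartheta$ on a fraction at least $\min\{1,n\vartheta/\pi\}$ of the torus, so
\[
\Gamma\ge G\int_0^{\pi/2}\min\{1,n\vartheta/\pi\}\sin\vartheta\,d\vartheta=c_nG .
\]
If $a>b$, use the arc $\theta=\arccos(\frac ba\cos s)$, $|s|\le\vartheta$. Its labels cover an interval of length $2I\vartheta$, so $m$ replaces $n$.

For $I=1$, return to the original angles. On the orbit $\theta=\psi+s$, the function $\LL-4a_{00}$ is a sinusoid with critical values $\pm\varrho(\psi)$. The corresponding gains are $\pm\varrho'(\psi)$. Now use \eqref{eq:2pi}.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}}

Part (b) was proved above. For (a), we schedule the jumps so that they act as a smooth force, and then steer the resulting motion through the resonances.

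\subsection{Jumps as a smooth force}
Choose a compact interval $\mathcal I$, containing $[I_1,I_2]$ in its interior, on which \eqref{eq:hyp} still holds. On $\mathcal I\times\mathbb T^2$, the function $\gamma$ is an increasing limit of continuous functions $\gamma_k\ge0$. By monotone convergence and compactness, there are $k$ and $\delta>0$ with $\langle\gamma_k\rangle>\max\{0,\bar\rho(I-\omega_*)\}+4\delta$. Mollifying $(\gamma_k-\frac52\delta)_+$ gives a smooth $u\ge0$ with
\begin{equation}\label{eq:u}
\langle u\rangle\ge\max\{0,\bar\rho(I-\omega_*)\}+\delta,\qquad
u\le\gamma-2\delta\ \text{ on }\operatorname{supp}u .
\end{equation}
By compactness again, there are a compact $\CC_0\subset\CC$ and $t_1>0$ such that each $z\in\operatorname{supp}u$ has a time $|t|\le t_1$ with
\[
R^tz\in\CC_0,\qquad \LL_\theta(R^tz)\ge u(z)+\delta .
\]
Apply Proposition \ref{prop:chain} with $\kappa\le\delta/4$. For $a\in\{0,1\}$ define
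\[
F_a=-\eps V_\theta-\lambda(I-\omega_*)+a\nu u .
\]
By \eqref{eq:u}, $\mu(I):=\langle F_1\rangle$ satisfies $\delta\nu\le\mu\le C\nu$. Divide time into \emph{steps} of length $\tau=\eps^{-1/4}$. This notation is kept until the end of the proof of (a).

\begin{lem}\label{lem:step}
Let an admissible chain be at $z=(I,\theta,s)$, $I\in\mathcal I$, at the start of a step, with no later jumps. For either value of $a$, it can be continued admissibly so that over the step
\[
\Delta I=\int_0^\tau F_a(R^tz)\,dt+O(\eps),\qquad \Delta\theta=I\tau+O(\eps^{1/2}).
\]
\end{lem}

\begin{proof}
Whatever jumps are made, the chain stays within $O(\eps\tau^2)=O(\eps^{1/2})$ of $R^tz$. By \eqref{eq:inner}, the inner flow contributes $\int_0^\tau F_0(R^tz)\,dt+O(\eps^{5/4})$ to $\Delta I$. For $a=0$ we make no jumps.

For $a=1$, put $\ell'=\ell+C_1+2t_1$. Consider the times $\sigma+k\ell'$ that lie in $[\ell',\tau-\ell']$. Averaging over $\sigma\in[0,\ell')$ shows that, for some $\sigma$,
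\[
\sum_k u_k\ge\frac1{\ell'}\int_0^\tau u(R^tz)\,dt-C,\qquad u_k:=u(R^{\sigma+k\ell'}z).
\]
If $u_k>0$, Proposition \ref{prop:chain} allows a jump within time $t_1$ of $\sigma+k\ell'$. It raises $I$ by at least $\eps(u_k+\delta/2)\ge\eps u_k\ell'/\ell$, and by at most $C\eps$. Make these jumps in order until their total reaches $\nu\int_0^\tau u(R^tz)\,dt$ or none is left. In either case the total differs from this value by $O(\eps)$.
\end{proof}

\subsection{Between resonances}
Call a rational number a \emph{resonance} if its denominator is at most $\ell$. There are $O(\ell^2)$ resonances in $\mathcal I$, at mutual distances at least $\ell^{-2}$. In this subsection and the next, $w=\sqrt\eps\,\ell$. One step changes $I$ by $O(\eps^{3/4})=o(w)$.

Use $a=1$. By Lemma \ref{lem:step}, the states at the ends of the steps lie on a Lipschitz path with
\[
\dot I=F_1(I,\theta,s)+O(\eps^{5/4}),\qquad\dot\theta=I+O(\eps^{3/4}).
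\]
The Fourier coefficients of $F_1$ satisfy $\|\widehat F_k\|_{C^1}\le C\eps|k|^{-4}$. While $I$ is at distance at least $w$ from all resonances, set
\[
\hat I=I-\sum_{0<|k|\le\ell}\frac{\widehat F_k(I)\,e^{i(k_1\theta+k_2s)}}{i(k_1I+k_2)} .
\]
Then $\hat I-I=O(\eps/w)=o(w)$, and
\[
\frac{d\hat I}{dt}=\mu+O\bigl(\eps\ell^{-2}+\eps^2w^{-2}+\eps^{7/4}w^{-1}+\eps^{5/4}\bigr)\ge\frac{\delta\nu}2 .
\]
So a chain at distance at least $2w$ from all resonances moves up, with mean speed at least $c\nu$, until it is at distance $2w+o(w)$ below the next one.

\subsection{Crossing a resonance}

\begin{lem}\label{lem:res}
Let $r=m/n$ be a resonance whose $4w$-neighborhood lies in $\mathcal I$. A chain that ends a step at $I=r-2w+o(w)$ can be continued to end a step at $I=r+3w+o(w)$, in time $O(\eps^{-1/2}\ell^5)$.
\end{lem}

\begin{proof}
Lift $s$ to $\mathbb R$, and put $v=I-r$ and $\psi=\theta-rs$. Let $\bar F_a(\psi)$ and $\bar u(\psi)$ be the means of $F_a$ and $u$ along $t\mapsto(r,\psi+rt,t)$. This orbit has period $2\pi n=O(\ell)$. For $|v|\le4w$, the integral in Lemma \ref{lem:step} is therefore $\tau\bar F_a(\psi)+O(\eps\ell)$. Linear interpolation between the ends of the steps gives
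\[
\dot v=\bar F_a(\psi)+O(\eps^{5/4}\ell),\qquad\dot\psi=v+O(\eps^{3/4}).
\]
Choose $U$ with $U'=-\bar F_1$ and $U(0)=0$. Then $U+\mu(r)\psi$ is $2\pi$-periodic and is $O(\eps)$ in $C^2$. The energy $E=v^2/2+U(\psi)$ satisfies
\begin{equation}\label{eq:E}
\dot E=-(1-a)\nu\,\bar u(\psi)\,v+O(\eps^{7/4}\ell^2).
\end{equation}
We must keep the motion from turning around near a critical point of $U$.

\emph{Choice of energy.} Put $\sigma=\nu\ell^{-3}$. Call $E_0$ \emph{good} if $|U'|\ge\nu/\ell$ wherever $|U-E_0|\le\sigma$. Cut $[0,2\pi]$ into $O(\ell^2)$ intervals of length at most $\ell^{-2}$. If $|U'|<\nu/\ell$ somewhere in one of them, then $U$ varies by $O(\sigma)$ on it. The set of bad levels is periodic with period $2\pi\mu(r)\ge2\pi\delta\nu$, and it thus has measure $O(\nu/\ell)$ per period. So every interval of length $\delta\nu$ contains a good level.

Use $a=0$ at first. During one turn of $\psi$, the variable $v$ changes by $O(\eps/w)=o(w)$. By \eqref{eq:E}, $E$ grows by at least $6\delta\nu$ during that turn, with increments $O(\nu w\tau)=o(\sigma)$ per step. So we can stop at the end of a step with $E=E_0+o(\sigma)$ for a good $E_0$. Let $\psi_1$ be the position there.

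\emph{The passage.} From now on use $a=1$. By \eqref{eq:E}, $E=E_0+o(\sigma)$ as long as $|v|\le3w$ and the elapsed time is at most $\eps^{-1/2}\ell^6$.

Let $\psi_0$ be the largest root of $U=E_0$. Since $E_0-U(\psi_1)\sim2w^2\gg\eps$, we have $\psi_1>\psi_0$. On each component of $\{|U-E_0|\le\sigma\}$, the function $U$ is strictly monotone and takes the value $E_0$. So there is no component to the right of the one containing $\psi_0$, and on that one $U'\le-\nu/\ell$. The motion cannot pass its left endpoint, where $U=E_0+\sigma$. It follows that
\[
v^2\le\sigma\quad\Longrightarrow\quad\dot v\ge\nu/(2\ell).
\]
Hence the band $v^2\le\sigma$ is crossed at most once, upwards, in time $O(\sqrt\sigma\,\ell/\nu)=O(\eps^{-1/2})$.

Before and after this crossing, $\psi$ is monotone with $|\dot\psi|\ge\sqrt\sigma/2$. The energy relation confines $\psi$ to an interval of length $O(w^2/\nu)=O(\ell^3)$. So the motion reaches $|v|=3w$ in time $O(\eps^{-1/2}\ell^5)$. Before the band we have $\psi\le\psi_1$, hence $U(\psi)\ge U(\psi_1)-O(\eps)$ and $v\ge-2w-o(w)$. Therefore the exit is at $v=3w$.
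\end{proof}

\subsection{Existence of diffusing orbits}
Start in the interior of $\mathcal I$, a fixed distance below $I_1$ and at least $3w$ from all resonances. Alternate the two constructions until the chain is a fixed distance above $I_2$. The total time is
\[
O(1/\nu)+O(\eps^{-1/2}\ell^7)=O(\ell/\eps).
\]
Proposition \ref{prop:chain}(iii) gives a crossing orbit, which stays in the region unaffected by the cutoff. This proves (a).

\subsection{The converse near the separatrices}
Choose a Diophantine $I_0$ between $\max\{I_1,\omega_*\}$ and $I_2$. Consider a time interval of length $\ell/8$ that starts with $I=I_0$ and $|h|\le\sqrt\eps$. Initially $(p,q)$ is $O(\eps^{1/4})$-close to $\{h=0\}$. By Gronwall's inequality it stays $O(\eps^{1/8})$-close to a free motion of zero energy. So its distance to the saddle has bounded integral.

Also, $z$ stays $O(\eps\ell^2)$-close to an orbit of $R^t$ on the level $I_0$. On that level $V_\theta$ has zero mean, so it is $D$ of a smooth function and its integral is bounded. Therefore $\Delta I\le C\eps-c\lambda\ell$. This is negative if $\lambda/\nu$ is large, and Lemma \ref{lem:bar} with $W=I-I_0$ proves (c). \qed

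\section{Proof of Theorem \ref{thm:two}}

In this section $H_1$ is given by \eqref{eq:two}. Put $G^+(r)=G(r)$ for $r\ne1$, and $G^+(1)=\frac2\pi G(1)$.

\begin{prop}\label{prop:bar}
Let $r>\omega_*$ be rational, $\bar\rho(r-\omega_*)>G^+(r)$ and $\lambda\ge\bar\rho\nu$. If $r\notin[I_c,2]$, no solution traverses the strip
\[
\Sigma=\{|I-r-\ell^{-3/2}|\le\ell^{-3}\}
\]
upwards. If $r\in(I_c,2]$, none does so within $h\ge h_c$.
\end{prop}

\subsection{Proof of (a), (b) and (c)}
The function $G(I)/(I-\omega_*)$ decreases for $I>\omega_*$. So (a) follows from Lemma \ref{lem:gain} and Theorem \ref{thm:gen}(a). For (b), apply Proposition \ref{prop:bar} with a rational $r$ slightly below $I_2$.

We have $\rho_1=\frac2\pi G(1)/(1-\omega_*)$ and $1<I_c$. So the first claim of (c) is Proposition \ref{prop:bar} with $r=1$. For the second, it suffices to check that $\Gamma(I)\ge\rho_1(I-\omega_*)$ on $(\omega_*,I_2]$. Lemma \ref{lem:gain} covers all cases:
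\begin{itemize}
\item if $I=1/n\le1/2$, then $\Gamma(I)\ge G(1)/\pi$ and $I-\omega_*\le(1-\omega_*)/2$;
\item for every other $I\le1$, $\Gamma(I)\ge\frac2\pi G(1)$;
\item if $1<I\le I_2<3/2$, then $\Gamma(I)\ge c_3G(I)\ge c_3\rho_*(I-\omega_*)$.
\end{itemize}

Sections \ref{ss:bal}--\ref{ss:one} prove Proposition \ref{prop:bar}, and share their notation. We fix an orbit segment in $\Sigma$ and show that $I$ increases along it by at most $O(\ell^{-4})$.

\subsection{Energy balance}\label{ss:bal}
For a time interval, put
\[
X=\int(1-\cos q)\,I g_\theta\,dt,\qquad Y=-\int(1-\cos q)\,g_t\,dt .
\]
We have $\dot h=\eps g\frac{d}{dt}(1-\cos q)-\lambda p^2$ and $Ig_\theta=\frac d{dt}(a_{10}\cos\theta)$. Hence, for both choices of $f$,
\begin{align}
\Delta(I^2/2)&=\eps X-\lambda\int I(I-\omega_*)\,dt+O(\eps),\label{eq:dI}\\
\Delta h&=\eps(Y-X)-\lambda\int p^2dt+\eps\,\Delta[(1-\cos q)g].\label{eq:dh}
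\end{align}

Let $\sigma=\ell^{-4}$ and $\|t\|=\dist(t,\{2\pi,4\pi,\dots\})$. In $\Sigma$, for $0<T\le\ell$,
\begin{equation}\label{eq:sep}
\max\{\|T\|,\|IT\|\}>2\sigma .
\end{equation}
Otherwise $kI$ would be $O(\sigma)$-close to an integer for some $1\le k\le\ell$. But $kr$ has bounded denominator and $\frac12\ell^{-3/2}\le k(I-r)\le2\ell^{-1/2}$.

Choose $h_*\in[\eps\ell^{20},C\eps\ell^{20}]$ so that $\log(32/h_*)$ and $r\log(32/h_*)$ are at distance at least $c$ from $2\pi\mathbb Z$.

\begin{lem}\label{lem:osc}
Consider a time interval of length $\ell^8$ that starts at values $(h,I)$ with $|h|\ge h_*/2$. If $\|IT(h)\|\ge\sigma$, then $X=O(\ell^5)$. If $\|T(h)\|\ge\sigma$ and $h\le\ell^6$, then $Y=O(\ell^5)$. If $|h|=h_*$, then $\int p^2dt\ge c\ell^7$.
\end{lem}

\begin{proof}
We have $|\dot h|\le C\eps(1+|h|)$, so $h$ changes by a factor $1+o(1)$. Suppose $h\le\ell^6$. By the nonlinear variation of constants formula and Lemma \ref{lem:pend}, $(p,q)$ stays within
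\[
C\ell^{16}(1+|h|^{-1})\,\eps\,(1+|h|)^{1/2}=O(\ell^{-4})
\]
of a free motion. The angle $\theta$ is linear up to $O(\eps\ell^{16})$. So, with error $O(\ell^4)$, we may compute the three integrals along the unperturbed flow.

For a bounded $T$-periodic function $b$, summing a geometric series gives
\[
\Bigl|\int b(t)e^{i\omega t}dt\Bigr|\le\frac{CT}{|\sin(\omega T/2)|}.
\]
Use this with $\omega=I$ and $\omega=1$, noting that $T\le\ell$. The right side is bounded if $\omega T\le\pi$, and is $O(\ell/\sigma)$ otherwise. If $|h|=h_*$, each period contributes $8+o(1)$ to $\int p^2dt$.

If $h>\ell^6$, then $|p|\ge\ell^3$. Write $\cos q\,dt=d(\sin q)/p$ and integrate by parts. This gives $X=O(\ell^5)$.
\end{proof}

On an interval of length $\ell^8$ that starts at $h=\pm h_*$, Lemma \ref{lem:osc} and \eqref{eq:dh} give $\Delta h\le C\eps\ell^5-c\lambda\ell^7<0$. Apply Lemma \ref{lem:bar} to $h\mp h_*$. Once $h\le h_*$, it stays below $2h_*$. Once $h\le-h_*$, it stays below $-h_*/2$. So our segment splits into at most three consecutive pieces, contained in
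\[
h\ge h_*,\qquad |h|\le2h_*,\qquad h\le-h_*/2 .
\]
It remains to bound the increase of $I$ on each piece by $O(\sigma)$.

\subsection{Away from the separatrices}
At a resonance $IT\in2\pi\mathbb Z$, the coupling can exchange energy between rotator and pendulum, but it preserves their sum. We build a barrier that follows $I^2/2+h=\text{const}$ across these resonances, and $I=\text{const}$ between them.

Let $\beta_0:\mathbb R\to[0,1]$ be $\sigma^{-1}$-Lipschitz, equal to $1$ where $\|t\|\le\sigma$ and to $0$ where $\|t\|\ge2\sigma$. Take $I_0=r+o(1)$. On $h\ge h_*/2$ and on $-2\le h\le-h_*/2$, solve
\[
\iota\,\iota'=-\chi,\qquad \chi(h):=\beta_0(\iota(h)T(h)),\qquad\iota(\pm h_*/2)=I_0 .
\]
If $r\in(I_c,2]$, restrict to $h\ge h_c$. We claim that
\begin{equation}\label{eq:iota}
|\iota-I_0|\le C_2\sigma .
\end{equation}
It suffices to prove this as long as $|\iota-I_0|\le\ell^{-3}$. We have
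\[
(\iota T)'=\iota T'-\chi T/\iota .
\]
For $h>0$ both terms are nonpositive. For $h<0$ and $\chi\ne0$, we have $\iota T=2\pi k+O(\sigma)$ with $k\ge1$, so
\[
\iota^2T'/T=(1+o(1))\,k^2Q(h).
\]
If $k\ge2$, then $k^2Q\ge2$ by Lemma \ref{lem:pend}. If $k=1$, then $2\Omega(h)=r+o(1)$. Under our assumptions this is possible only for $r<I_c$, and then $Q\ge1+c$.

Thus on each side $\iota T$ is monotone, with $|(\iota T)'|\ge c|T'|$. Where $T$ is bounded below, $|T'|\ge ce^T$. So the set where $|\iota T-2\pi k|\le2\sigma$ has length at most $C\sigma e^{-ck}$. Summing over $k$ proves \eqref{eq:iota}.

Let $W=(I^2-\iota(h)^2)/2$. Since $\chi$ has bounded support, $\dot W=I\dot I+\chi\dot h=O(\eps)$. Consider an interval of length $\ell^8$ that starts at $W=0$. We have $|\chi'|\le C\ell^4/|h|$, so $\chi$ stays within $O(\ell^{-8})$ of its initial value $\chi_0$. By \eqref{eq:dI} and \eqref{eq:dh},
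\[
\Delta W\le\eps\bigl((1-\chi_0)X+\chi_0Y\bigr)-c\lambda\ell^8+O(\eps).
\]
If $\chi_0<1$, then initially $\|IT\|\ge\sigma$. If $\chi_0>0$, then $h$ is bounded and $\|T\|\ge\sigma$ by \eqref{eq:sep}. So Lemma \ref{lem:osc} gives $\Delta W\le C\eps\ell^5-c\lambda\ell^8<0$.

Take $I_0$ to be the initial action of the piece plus $C_2\sigma$. Lemma \ref{lem:bar} and \eqref{eq:iota} then bound the increase of $I$ by $O(\sigma)$.

\subsection{Near the separatrices}
Now let $|h|\le2h_*$. Put $\mathcal N=\ell^{29}$. We show that on every time interval of length $\ell\mathcal N$,
\begin{equation}\label{eq:goal}
X\le(rG^+(r)+o(1))\,\mathcal N .
\end{equation}
By \eqref{eq:dI}, $I$ then decreases over every such interval. By Lemma \ref{lem:bar}, its increase on the piece is $O(\eps\ell^{30})$, as required.

Let $t_n$ be the successive times at which $q=\pi$ modulo $2\pi$. Put $\theta_n=\theta(t_n)$ and $T_n=t_{n+1}-t_n$. For $|t-t_n|\le\ell/4$, Gronwall's inequality keeps $(p,q)$ within $Ch_*e^{\ell/4}\le\eps^{1/2}$ of $\pm P(t-t_n)$. In particular these intervals are disjoint.

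In the gaps between them, the distance to the saddle is $O(\eps^{1/4})$. Indeed, a point farther away is $O(h_*\eps^{-1/4})$-close to a separatrix point that reaches $q=\pi$ within time $\ell/4-1$, forwards or backwards. The Gronwall error over that time is $o(1)$. So the gaps contribute $O(\eps^{1/3})$ in total to $X$, $Y$ and $\Delta h/\eps$.

Put
\[
X_n=-rA(r)\sin\theta_n,\qquad Y_n=B\sin t_n,\qquad\eta_n=h(t_n+\ell/4)/\eps=O(\ell^{20}).
\]
The $n$th passage contributes $X_n+O(\ell^{-3/2})$ to $X$, and \eqref{eq:dh} gives
\begin{equation}\label{eq:eta}
\eta_n-\eta_{n-1}=Y_n-X_n-8\lambda/\eps+O(\ell^{-3/2}).
\end{equation}

In a gap take $q$ near $0$, and put $\xi_\pm=p/2\pm\sin(q/2)$. Then
\[
h=2\xi_+\xi_-,\qquad \dot\xi_+=(1+O(\eps^{1/2}))\xi_++O(\eps^{5/4}).
\]
Both $|\xi_-|$ at the start of the gap and $|\xi_+|$ at its end equal $4\eps^{1/4}+O(\eps^{1/2})$. Therefore $T_n\ge\ell-O(\log\ell)$ always, and
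\begin{equation}\label{eq:Tn}
T_n=\Theta(\eta_n)+O(\eps^{1/4})\ \text{ if }|\eta_n|\ge1,\qquad\Theta(\eta):=\ell+\log\frac{32}{|\eta|}.
\end{equation}

So there are at most $(1+o(1))\mathcal N$ passages, and $X=\sum X_n+o(\mathcal N)$. We have $X_n\le r|A(r)|$ and $Y_n\le|B|$. Summing \eqref{eq:eta} gives $\sum X_n\le\sum Y_n+o(\mathcal N)$. Hence $X\le(rG(r)+o(1))\mathcal N$. This proves \eqref{eq:goal} for $r\ne1$.

\subsection{The resonance $r=1$}\label{ss:one}
If $\lambda/\nu$ is large, the last bound already makes $I$ decrease. So assume $\lambda=O(\nu)$. Put $\beta=\ell^{-1/2}$ and $\psi_n=\theta_n-t_n$. Then
\[
\eta_n-\eta_{n-1}=Y_n-X_n+O(\beta^2),\qquad \psi_{n+1}-\psi_n\ge(1-o(1))\beta .
\]
If $|\eta_n|\ge1$, then $\psi_{n+1}-\psi_n=\beta+O(\beta^2)$.

\emph{A summation identity.} Consider a run of $N$ consecutive indices with $|\eta_n|\ge K$, where $K$ is large. Put $\mathcal E=1+N(K^{-1}+\beta^2)$. By \eqref{eq:Tn}, $T_n-T_{n-1}=O(K^{-1}+\beta^2)$. Telescoping $e^{it_{n+1}}-e^{it_n}$ and $e^{-it_{n-1}}-e^{-it_n}$, and then doing the same with $\theta_n$, gives
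\[
\sum(e^{iT_n}-1)Y_n=O(\mathcal E),\qquad\sum(e^{iT_n}-e^{-i\beta})X_n=O(\mathcal E).
\]
Let $\Psi(\eta)=\int_0^\eta(e^{i\Theta}-1)$. Its increment over the run is
\[
\Delta\Psi=\sum(e^{iT_n}-1)(Y_n-X_n)+O(\mathcal E).
\]
Combining these relations,
\begin{equation}\label{eq:id}
(1-e^{-i\beta})\sum X_n=\Delta\Psi+O(\mathcal E).
\end{equation}

\emph{Large $\eta$ yields no gain.} Let $K_0=\beta^{-5/4}$. Consider the maximal runs with $|\eta_n|\ge K_0$ that reach $2K_0$. Unless it is cut by an end of the time interval, such a run has $N\ge cK_0$ and $\Delta\Psi=O(1)$. By \eqref{eq:id}, it contributes $O(N\beta^{1/4})$ to $\sum X_n$. The at most two cut runs contribute an additional $O(\ell^{21})$. The total is $o(\mathcal N)$.

\emph{Small $\eta$ varies slowly.} The other indices have $|\eta_n|\le2K_0$ and form $O(\mathcal N/K_0)$ stretches. Cut these stretches whenever $\psi_n$ passes a multiple of $2\pi$. We get $O(\beta\mathcal N)$ blocks, each with $O(1/\beta)$ indices.

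Let $d$ be the oscillation of $\eta_n$ on a block, so $d\le4K_0$. If $d$ is large, the block contains a run on which $|\eta_n|\ge d/4$, the values $|\eta_n|$ are within a factor $2$ of each other, and $\eta_n$ changes by at least $d/5$. Since $|\Theta'|\ge1/(2K_0)$ there,
\[
|\operatorname{Re}\Delta\Psi|=\Bigl|\int(1-\cos\Theta)\,d\eta\Bigr|\ge c\,d^3/K_0^2 .
\]
The left side of \eqref{eq:id} is $O(1)$ on this run. Hence $d^3\le CK_0^2(1+1/(\beta d))$, which gives $d=O(\beta^{-7/8})$.

\emph{The gain on a block.} Write $A=A(1)$ and $\zeta=Ae^{i\psi}+B$. Define
\[
\mu(\psi)=\operatorname{Re}(Ae^{i\psi}/\zeta).
\]
This function is smooth if $|A|\ne|B|$, and is the constant $1/2$ otherwise. At $\psi=\psi_n$,
\[
X_n+\mu\,(Y_n-X_n)=\operatorname{Im}\bigl((\mu\zeta-Ae^{i\psi})e^{it_n}\bigr)\le|\mu\zeta-Ae^{i\psi}|=|\varrho'(\psi)|,
\]
where $|\varrho'|$ is extended continuously to a zero of $\varrho$. On a block, summation by parts gives
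\[
\sum\mu(\psi_n)(Y_n-X_n)=\sum\mu(\psi_n)(\eta_n-\eta_{n-1})+O(\beta)=O(\beta^{-7/8}).
\]
Over all blocks these errors add up to $O(\beta^{1/8}\mathcal N)$.

Finally, the $\psi_n$ are spaced by at least $(1-o(1))\beta$, in an interval of length $(1+o(1))\beta\mathcal N$. Therefore
\[
\sum X_n\le\sum|\varrho'(\psi_n)|+o(\mathcal N)\le(\langle|\varrho'|\rangle+o(1))\mathcal N .
\]
By \eqref{eq:2pi}, this is \eqref{eq:goal} for $r=1$. Proposition \ref{prop:bar} is proved. \qed

\subsection{The exceptional window}
It remains to prove (d). Non-existence for large $\lambda/\eps$ is immediate from \eqref{eq:sys}. By (a), we need only treat $\eps^{3/2}\le\lambda\le\rho_0\eps$.

Let $(J,\varphi)$ be action-angle variables for the librations, with $\varphi=0$ at $q=\pi$. From now on $\Omega$ is regarded as a function of $J$. Since $dh/dJ=\Omega$, we have $1+4\Omega'(J)=1-Q$, which is positive where $2\Omega>I_c$. Choose $0<J_2<J_1$ with
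\[
I_c<2\Omega(J_1)<I_1,\qquad I_2<2\Omega(J_2)<2 .
\]
We work near the arc $I=2\Omega(J)$, $J_2\le J\le J_1$.

As a function of $\varphi$, $f(q)$ is even, $\pi$-periodic and strictly monotone on $[0,\pi/2]$. So the coefficient of $\cos2\varphi$ in it is nonzero. Since $1<2\Omega<2$, the only resonant harmonic of the vector field is $\phi=\theta-2\varphi$. The other divisors are bounded away from zero.

One averaging step changes $J$ and $I$ by $O(\eps)$. Using $\langle p^2\rangle=\Omega J$, it gives
\begin{align*}
\dot I&=\eps b(J)\sin\phi-\lambda(I-\omega_*)+O(\eps^2),\\
\dot J&=-2\eps b(J)\sin\phi-\lambda J+O(\eps^2),\\
\dot\phi&=I-2\Omega(J)+O(\eps).
\end{align*}
After shifting $\phi$ by $\pi$ if necessary, $b>0$. Put
\[
k=\sqrt{\eps b\,(1+4\Omega')},\qquad u_\pm=\phi\pm(I-2\Omega)/k .
\]
In the square $|u_\pm|\le1$,
\[
\dot u_\pm=\pm k\bigl(u_\pm+\sin\phi-\phi+O(\rho_0+\sqrt\eps)\bigr),\qquad|\sin\phi-\phi|\le\tfrac16 .
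\]
For small $\rho_0$, orbits therefore leave the square only through $u_+=1$ or $u_+=-1$, and they do so transversally.

In the square, $J+2I=J+4\Omega(J)+O(\sqrt\eps)$. The function $J+4\Omega(J)$ has positive derivative and exceeds $4>2\omega_*$. Hence
\[
\frac d{dt}(J+2I)=-\lambda(J+2I-2\omega_*)+O(\eps^2)\le-c\lambda .
\]
So an orbit that starts at $J=J_1$ and remains in the square stays near the arc until it reaches $J=J_2$.

Consider the segment of initial conditions $J=J_1$, $u_-=0$, $|u_+|\le1$, with $\varphi$ and $t$ fixed. Suppose that all these orbits leave the square before reaching $J_2$. Then the two exit sides split the segment into two disjoint, nonempty, relatively open sets, which is impossible (this is Wa\.zewski's argument). So some orbit reaches $J=J_2$ in the square. Along it, $I$ goes from $2\Omega(J_1)+o(1)<I_1$ to $2\Omega(J_2)+o(1)>I_2$. \qed

\end{document}
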